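\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\D}{\mathrm d}
\newcommand{\dv}{\operatorname{div}_\mu}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\title[Narrow escape in high dimension]{An Eyring--Kramers law for the narrow escape problem in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
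We consider a diffusion which is reflected on the boundary of a domain of $\R^d$, except on absorbing windows, and which starts from its quasi-stationary distribution. We determine the exit event when the dimension is large, for windows which need not be small. The exit rate is the Gibbs measure of the rim of the window, weighted by an explicit function of two angles. The relative error is $O(1/d)$, which is optimal, and the law of the exit point is obtained in total variation with the same precision. The same formula holds at low temperature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A diffusion confined by a reflecting wall may need a very long time to find the windows through which it can leave, even if it has no energy barrier to climb. Describing this exit is the \emph{narrow escape problem}~\cite{HS}, the basic model of an entropic barrier. Carillo, Leli\`evre, Normand and Vaes~\cite{CLNV} study it in order to find what replaces the Eyring--Kramers law for such barriers. They treat planar domains, and~\cite{CLNSV} treats any fixed dimension, in the limit where the windows shrink to points. In molecular dynamics, however, the large parameter is the dimension. A window can then be almost as wide as the domain and still be exponentially hard to find. In this work we prove an Eyring--Kramers law for this regime.

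Let $V,\phi,\psi\in\mathcal C^\infty(\R^d)$, $d\ge2$. We consider two types of domain $\Omega$ with an absorbing window $\Gamma_\cD$:
\begin{enumerate}[label=(\alph*)]
\item a window in the wall: $\Omega=\{\psi>0\}$ and $\Gamma_\cD=\{\psi=0,\ \phi\le0\}$;
\item a dividing surface which meets the wall: $\Omega=\{\psi>0,\ \phi>0\}$ and $\Gamma_\cD=\{\phi=0,\ \psi\ge0\}$.
\end{enumerate}
In both cases the reflecting wall and the \emph{rim} of the window are
\[
\Gamma_\cN=\{\psi=0,\ \phi>0\},\qquad \Sigma=\{\phi=\psi=0\}\neq\emptyset .
\]
We assume that $\Omega$ is bounded and connected, that the function which vanishes on $\Gamma_\cD$ (resp.\ $\Gamma_\cN$) has a nonzero gradient there, and that $\nabla\phi,\nabla\psi$ are independent on $\Sigma$. With $Z=\int_\Omega e^{-V}$ and $\mathcal H^m$ the Hausdorff measure, we write $\mu_j=Z^{-1}e^{-V}\mathcal H^{d-j}$, restricted to $\Omega$, $\partial\Omega$ and $\Sigma$ for $j=0,1,2$ respectively. The Gibbs measure is $\mu=\mu_0$.

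In the plane normal to $\Sigma$ at a given point, the domain looks like a wedge. Let $t_\cN$ and $t_\cD$ be the unit vectors along its reflecting and absorbing sides. The mean force in this plane is $-\mathbf H-\nabla^\perp V$, where $\nabla^\perp V$ is the normal part of $\nabla V$ and $\mathbf H$ is the trace of the second fundamental form of $\Sigma$. The term $-\mathbf H$ is entropic, and typically of order $d$. We say that the force \emph{points away from the window} if its scalar product with $t_\cN$ is positive and its scalar product with $t_\cD$ is negative. The line orthogonal to the force then splits the wedge into an angle $\omega_\cN$ next to the wall and an angle $\omega_\cD$ next to the window. We prove that the exit rate is
\begin{equation}\label{eq:law}
\lambda_0=\Big(1+O\Big(\frac1\Lambda\Big)\Big)\,
\frac{\int_\Sigma\kappa(\omega_\cN,\omega_\cD)\,e^{-V}\,\D\mathcal H^{d-2}}{\int_\Omega e^{-V}},
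\end{equation}
where the large parameter $\Lambda$ is the dimension or the inverse temperature, and
\begin{equation}\label{eq:kappa}
\kappa(\omega_\cN,\omega_\cD)=\exp\int_0^\infty
\frac{\sinh((\omega_\cN-\omega_\cD)t)}{\sinh((\omega_\cN+\omega_\cD)t)}\,
\frac{\tanh(\pi t/2)}{t}\,\D t .
\end{equation}
The rim thus plays the role of the saddle point, and $\kappa$ that of the Kramers prefactor. The assumptions, stated in Section~\ref{sec:prelim}, concern only a neighborhood of the window, apart from an exponentially weak lower bound on the spectral gap. They allow for a small exceptional part of the rim, which is then left out of the integral.

For instance, consider Brownian motion in the unit ball, absorbed on a cap of angular radius $\beta<\pi/2$. Then~\eqref{eq:law} reads
\begin{equation}\label{eq:ball}
\lambda_0=\frac{d^{3/2}}{\sqrt{2\pi}}\,(\sin\beta)^{d-2}\,
\exp\Big(-\frac4\pi\int_0^\beta\frac{u\,\D u}{\sin 2u}\Big)\Big(1+O\Big(\frac1d\Big)\Big).
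\end{equation}

\subsection{Motivation: the probabilistic framework}

Let $(X_t)_{t\ge0}$ be the diffusion in $\overline\Omega$ with generator $L=\Delta-\nabla V\cdot\nabla$ and normal reflection, and let
\[
\tau=\inf\{t\ge0:\ X_t\in\Gamma_\cD\}.
\]
If the process equilibrates long before $\tau$, its law is close to the quasi-stationary distribution $\nu_0$ when it leaves. Under $\PP_{\nu_0}$, the time $\tau$ is exponential and independent of $X_\tau$. The exit is then one step of a Markov jump process, whose rate through a part $\Gamma'$ of $\Gamma_\cD$ is $\PP_{\nu_0}(X_\tau\in\Gamma')/\E_{\nu_0}(\tau)$. These rates are the input of a kinetic Monte Carlo model~\cite{DLLN}. They may have very different orders of magnitude, so we want each of them with a small relative error.

\subsection{The quantities of interest}\label{sec:qoi}

Write $\|\cdot\|$ for the norm of $L^2(\mu)$, and set $\cE(v,w)=\int\nabla v\cdot\nabla w\,\D\mu$ and $\cE(w)=\cE(w,w)$. Let $\gamma$ be the spectral gap of $-L$ with Neumann conditions on all of $\partial\Omega$. Let $(\lambda_0,u_0)$ be the principal eigenpair of
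\[
-Lu_0=\lambda_0u_0\ \text{ in }\Omega,\qquad \partial_nu_0=0\ \text{ on }\Gamma_\cN,\qquad u_0=0\ \text{ on }\Gamma_\cD,
\]
where $n$ is the outward normal, $u_0\ge0$ and $\int u_0\,\D\mu=1$. Then $\nu_0=u_0\mu$. For a Lipschitz function $\zeta$, the flux of $u_0$ is
\begin{equation}\label{eq:J}
J(\zeta)=\lambda_0\int u_0w\,\D\mu-\cE(u_0,w),
\end{equation}
where $w\in H^1(\Omega)$ is any function with trace $\zeta$ on $\Gamma_\cD$.

For $a>0$, let $g_\zeta$ minimize $\cE(w)+a\|w\|^2$ among such $w$. One has $g_\zeta(z)=\E_z[e^{-a\tau}\zeta(X_\tau)]$ for a.e.\ $z$, see~\cite[Theorem 4.3.1]{FOT}. Testing the equation of $g_\zeta$ with $u_0$ gives
\begin{equation}\label{eq:laplace}
\E_{\nu_0}\big[e^{-a\tau}\zeta(X_\tau)\big]=\int u_0g_\zeta\,\D\mu=\frac{J(\zeta)}{\lambda_0+a}.
\end{equation}
Hence $\tau$ is exponential with parameter $\lambda_0=J(1)$, it is independent of $X_\tau$, and $X_\tau$ has law $J/\lambda_0$. Our task is to compute the measure $J$.

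\subsection{Bibliographic comments and outline}

For small windows in dimensions two and three, expansions of the mean exit time go back to~\cite{WK} and to the works reviewed in~\cite{HS}. Proofs are given in~\cite{AKKL,CF,NTT}. Felli, Noris and Ognibene~\cite{FNO} express the leading term of $\lambda_0$ through a capacity in any fixed dimension. The quasi-stationary approach to the problem was introduced in~\cite{LRS}. It gives expansions to all orders in the plane~\cite{CLNV}, the leading order for hemispherical holes in fixed dimension~\cite{CLNSV}, and results for slits and tubes~\cite{Car}. Deterministic starting points in the plane are studied in~\cite{DLNN}, and the quasi-stationary distribution for fixed windows in~\cite{CDN}. All these asymptotic results keep $d$ fixed and shrink the windows. We will see that the small window formula breaks down for radii of order $d^{-1/2}$.

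For energetic barriers, the Eyring--Kramers law is proved in~\cite{BEGK}, and its version for exit rates in~\cite{DLLN2,LLN}. Results in infinite dimension, such as~\cite{BD}, also concern low temperatures and isolated saddle points. We are not aware of an earlier appearance of~\eqref{eq:law}--\eqref{eq:kappa}.

As in~\cite{LRS,CLNV}, we compute fluxes by pairing with a quasimode. Our quasimode is a boundary layer along the rim. Its profile solves a problem in a planar wedge, which we treat by the Sommerfeld--Malyuzhinets method of diffraction theory~\cite{Mal}; see~\cite{FR} for related formulas on reflected Brownian motion. The errors are controlled by a Hardy inequality with exponential weights in the manner of Agmon~\cite{Agm}. This replaces elliptic regularity, whose constants depend on $d$. The use of an intermediate killing rate in Section~\ref{sec:MET} is close in spirit to~\cite{BG}. Our assumptions exclude domains where many walls meet near a typical exit point, such as cubes.

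The quasimode is built in Section~\ref{sec:QM}. Section~\ref{sec:MET} proves~\eqref{eq:law} (Theorem~\ref{thm:rate}) and gives examples. Section~\ref{sec:LFEP} identifies the law of the exit point (Theorem~\ref{thm:point}). It then treats the $d$-dimensional version of the geometry of~\cite{CLNV}, with up to exponentially many windows of arbitrarily different sizes, and obtains each rate with relative error $O(1/d)$ (Theorem~\ref{thm:windows}).

\section{Construction of the quasimode}\label{sec:QM}

\subsection{Preliminaries}\label{sec:prelim}

We fix $K\ge1$. The constants $C,c>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $K$. In particular they do not depend on $d$. We always assume $\Lambda\ge C$.

Let $\Phi=(\Phi_1,\Phi_2)=(\phi,\psi)$. Then $\overline\Omega=\Phi^{-1}(W)$, where $W=\R\times[0,\infty)$ in case (a) and $W=[0,\infty)^2$ in case (b). The sides of $W$ are directed by $e_\cN=(1,0)$ and by $e_\cD$, which is $(-1,0)$ in case (a) and $(0,1)$ in case (b). For $t>0$, define a neighborhood of the window by
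\[
U_t=\overline\Omega\cap\{\phi<t,\ \psi<t\}\ \text{ in case (a)},\qquad
U_t=\overline\Omega\cap\{\phi<t\}\ \text{ in case (b)}.
\]
Let $A=(\nabla\Phi_i\cdot\nabla\Phi_j)_{i,j}$. The first assumption is that the diffusion matrix and the drift of $\Phi(X_t)$ vary slowly.

\medskip\noindent
\textbf{(H1)} \emph{Every entry $\sigma$ of $A$ and of $\Lambda^{-1}L\Phi$ satisfies $|\sigma|+|\nabla\sigma|+\Lambda^{-1}|L\sigma|\le K$ on $U_1$.}
\medskip

This holds with $\Lambda=d$ if the derivatives of $\Phi$ of orders $1$ to $4$, and those of $V/d$ of orders $1$ to $3$, are bounded in operator norm.

Where $\det A>0$, set
\[
f=A^{-1}L\Phi,\qquad Y_x=\sum_i(A^{-1}x)_i\nabla\Phi_i\quad(x\in\R^2),\qquad F=\sum_if_i\nabla\Phi_i .
\]
Then $(Y_x\cdot\nabla)\Phi=x$ and $F\cdot Y_x=f\cdot x$. For $j=1,\dots,4$, let
\begin{gather*}
G_j=U_1\cap\Big\{\det A>\frac1{jK},\ \ f\cdot e_\cN>\frac{\Lambda}{jK},\ \ f\cdot e_\cD<-\frac{\Lambda}{jK}\Big\},\\
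\cC_j=G_j\cap\{|\Phi|<j\Lambda^{-1/2}\}.
\end{gather*}
The second assumption is that most of the mass of the window lies near the part of the rim where $F$ points away from the window. Put $S=\mu_2(\Sigma)$ and $\cB=U_{1/\Lambda}\setminus\cC_1$.

\medskip\noindent
\textbf{(H2)} \emph{One has $\Lambda^2\mu_0(\cB)+\Lambda\mu_1(\cB)+\mu_2(\cB)\le KS/\Lambda$.}
\medskip

A pointwise criterion for (H2) is given in Lemma~\ref{lem:crit}. We assume (H1) throughout this section.

On $G_4$, let $t_\cN$, $t_\cD$ and $t_\perp$ be the unit vectors along $Y_{e_\cN}$, $Y_{e_\cD}$ and $\nabla\psi$. The pair $(t_\cN,t_\perp)$ is an orthonormal basis of the span of $\nabla\phi$ and $\nabla\psi$. In this basis, let $\alpha\in(0,\pi]$ and $\theta\in(-\pi/2,\alpha-\pi/2)$ be the polar angles of $t_\cD$ and $F$. We define
\begin{equation}\label{eq:angles}
\omega=(\omega_\cN,\omega_\cD)=\Big(\frac\pi2+\theta,\ \alpha-\frac\pi2-\theta\Big),\qquad
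r=\int_{\Sigma\cap G_1}\kappa(\omega)\,\D\mu_2 .
\end{equation}

Call a function \emph{slow} if it satisfies the bound of (H1) on $G_4$, with $C$ in place of $K$. On $G_4$, the pair $(A,L\Phi/\Lambda)$ stays in a compact set which depends only on $K$. By the chain rule, $A^{-1}$, $f/\Lambda$, $|F|/\Lambda$ and $\omega$ are slow. Moreover $|F|\asymp\Lambda$ and $\omega_\cN,\omega_\cD\ge c$. Under (H2) it follows that $r\asymp S$. With $\dv Y=\operatorname{div}Y-\nabla V\cdot Y$, we also have
\begin{equation}\label{eq:div}
\dv Y_x=f\cdot x+O(|x|)\qquad\text{on }G_4 .
\end{equation}
Finally, there is $\delta_0\ge c$ such that, for $j\le3$,
\begin{equation}\label{eq:path}
\text{a path in $\overline\Omega$ of length at most $\delta_0$ which starts in $\cC_j$ stays in $G_{j+1}$.}
\end{equation}

\begin{rema}\label{rem:intrinsic}
On $\Sigma\cap G_1$ one has $F=-\mathbf H-\nabla^\perp V+O(1)$. Indeed $F\cdot\nabla\Phi_i=L\Phi_i$, and $\Delta\Phi_i+\mathbf H\cdot\nabla\Phi_i$ is the trace of $D^2\Phi_i$ on the normal plane. This trace is $O(1)$, because
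\[
2D^2\Phi_i(\nabla\Phi_j,\nabla\Phi_l)=\nabla\Phi_j\cdot\nabla A_{il}+\nabla\Phi_l\cdot\nabla A_{ij}-\nabla\Phi_i\cdot\nabla A_{jl}.
\]
Using the angles of the introduction therefore changes $r$ only by a factor $1+O(1/\Lambda)$.
\end{rema}

For $p\in\Sigma\cap G_3$ and $x\in W$ with $|x|<2\Lambda^{-1/2}$, let $\Theta(p,x)$ be the image of $p$ under the time-one flow of $Y_x$. Let $m_x=Z^{-1}e^{-V}(\det A)^{-1/2}\mathcal H^{d-2}$ on $\{\Phi=x\}\cap G_4$.

\begin{lem}\label{lem:collar}
The map $\Theta$ is injective, and its image lies between $\cC_2$ and $G_4$. The point $z=\Theta(p,x)$ satisfies $\Phi(z)=x$ and is joined to $p$ by a path in $G_4$ of length $O(|x|)$. The pullback of $m_x$ by $\Theta(\cdot,x)$ is
\begin{equation}\label{eq:jac}
\exp\big(f(z)\cdot x+O(|x|+\Lambda|x|^2)\big)\,m_0(\D p).
\end{equation}
For every Borel function $\Psi\ge0$ and $j=0,1$,
\begin{equation}\label{eq:collar}
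\int_{\cC_2}\Psi(\Lambda|\Phi|)\,e^{-f\cdot\Phi}\,\D\mu_j\le CS\Lambda^{j-2}\int_0^\infty\Psi(t)\,t^{1-j}\,\D t .
\end{equation}
\end{lem}

\begin{proof}
Along the flow, $\Phi$ runs through the segment $[0,x]\subset W$. The trajectory thus stays in $\overline\Omega$, and its length is $O(|x|)$. The first claims follow from~\eqref{eq:path}, applied forwards from $p$ and backwards from $z\in\cC_2$.

By the coarea formula, $\mu=\int m_x\,\D x$ on $G_4$. The time-one flow of $Y_x$ translates $\Phi$ by $x$. By Liouville's formula, its Jacobian for the weight $e^{-V}$ is $\exp\int_0^1\dv Y_x$. This gives~\eqref{eq:jac}, by~\eqref{eq:div} and $|\nabla f|\le C\Lambda$. On the face where $\Phi=te$ with $t>0$ and $e\in\{e_\cN,e_\cD\}$, the coarea formula reads
\begin{equation}\label{eq:face}
\mu_1=\int_0^\infty|Y_e|\sqrt{\det A}\;m_{te}\,\D t .
\end{equation}
The error in~\eqref{eq:jac} is bounded, and~\eqref{eq:collar} follows.
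\end{proof}

\begin{lem}\label{lem:crit}
Suppose that $U_{1/\Lambda}\cap\{|\Phi|<\Lambda^{-1/2}\}\subset G_1$, and that the adjugate matrix of $A$ satisfies $e_\cD\cdot\adj(A)L\Phi\le-\Lambda/K$ on $U_{1/\Lambda}$. Then \textup{(H2)} holds.
\end{lem}

\begin{proof}
Let $s=e_\cD\cdot\Phi$, and let $t$ be the component of $\Phi$ which vanishes on $\Gamma_\cD$. The smooth field $\tilde Y=\sum_i(\adj(A)e_\cD)_i\nabla\Phi_i$ satisfies $\tilde Y\cdot\nabla t=0$ and $\tilde Y\cdot\nabla s=\det A\le C$. On $U_{1/\Lambda}$ we have $\dv\tilde Y\le-\Lambda/K+C$. For small $c$ this gives
\[
\dv(e^{c\Lambda s}\tilde Y)\le-c\Lambda e^{c\Lambda s}.
\]
Integrate over $\{s>0,\ 0<t<1/\Lambda\}$ against $\mu$, and over $\Gamma_\cD$ against $\mu_1/|\nabla t|$. Since $\tilde Y$ is tangent to the level sets of $t$, the only boundary terms come from $\{s=0\}$. There $m_x$ has mass at most $CS$, by~\eqref{eq:jac}. The integrals of $e^{c\Lambda s}$ over the two sets are therefore at most $CS$.

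On $\cB$ we have $s\ge\Lambda^{-1/2}/2$. Hence $\cB$ meets neither $\Sigma$ nor $\Gamma_\cN$, and $\mu_0(\cB)+\mu_1(\cB)\le CSe^{-c\sqrt\Lambda/2}$.
\end{proof}

\subsection{Study of the wedge problem}

In this subsection $\omega$ is a parameter, with $\omega_\cN,\omega_\cD\ge4\delta>0$ and $\alpha=\omega_\cN+\omega_\cD\le\pi$, and the constants depend on $\delta$. We set $\theta=\omega_\cN-\pi/2$ and $e_\theta=(\cos\theta,\sin\theta)$. The polar coordinates of $y\in\R^2$ are $(\rho,\vartheta)$.

\begin{lem}\label{lem:wedge}
There is a real function $H_\omega(y)$, smooth in $(y,\omega)$ on a neighborhood of $\{\rho>0,\ 0\le\vartheta\le\alpha\}$, such that
\begin{equation}\label{eq:wedge}
\Delta H_\omega+2e_\theta\cdot\nabla H_\omega=0,\qquad
\partial_\vartheta H_\omega|_{\vartheta=0}=0,\qquad H_\omega|_{\vartheta=\alpha}=1,
\end{equation}
and, for $0\le\vartheta\le\alpha$ and $i+j\le2$,
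\begin{equation}\label{eq:Hbound}
|\partial_\omega^i\partial_y^jH_\omega|\le C(1+\rho^{1/3-j})\,e^{-c\rho}\,e^{-e_\theta\cdot y}.
\end{equation}
The flux density $Q_\omega(\rho)=e^{2e_\theta\cdot y}\rho^{-1}\partial_\vartheta H_\omega|_{\vartheta=\alpha}$ is nonnegative, and
\begin{equation}\label{eq:Q}
Q_\omega+\rho|Q_\omega'|+|\partial_\omega Q_\omega|\le C\rho^{-2/3}e^{-c\rho},\qquad
\int_0^\infty Q_\omega(\rho)\,\D\rho=\kappa(\omega).
\end{equation}
\end{lem}

\begin{proof}
\emph{The amplitude.} In the strip $|\Re\xi-\alpha|\le\alpha+\pi/2+2\delta$, define
\begin{align*}
I(\xi)&=-\int_0^\infty\frac{2\sinh\theta t}{1+e^{\pi t}}\;\frac{\cosh((\xi-\alpha)t)-1}{t\sinh\alpha t}\,\D t,\\
s(\xi)&=\frac{\Gamma\big(\frac{\xi-\theta}{2\alpha}\big)\,\Gamma\big(1-\frac{\xi+\theta}{2\alpha}\big)}{2\alpha\,\Gamma(1-\theta/\alpha)}\;e^{I(\xi)-I(\theta)},
\end{align*}
where $\Gamma$ is Euler's function. Since $|\theta|\le\pi/2-4\delta$, the integrand of $I$ and its $\omega$-derivatives are bounded by $Ce^{-\delta t}\min(1/t,1+|\xi|)$. So $I$ is holomorphic, and $I$ and its $\omega$-derivatives are $O(\log(2+|\xi|))$.

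The only poles of $s$ in the strip are $\theta$, with residue $1$, and $2\alpha-\theta$. By Stirling's formula, the product of Gamma functions decays like $e^{-\pi|\Im\xi|/2\alpha}$, up to powers of $|\xi|$. At distance at least $\delta$ from the poles we thus have
\begin{equation}\label{eq:sbound}
|\partial_\omega^is(\xi)|\le Ce^{-|\Im\xi|/3},\qquad i\le2 .
\end{equation}

The function $s$ has two symmetries:
\begin{equation}\label{eq:sym}
\xi\mapsto s(\alpha+\xi)\quad\text{and}\quad\xi\mapsto(\sin\xi-\sin\theta)s(\xi)\qquad\text{are even.}
\end{equation}
The first is clear. For the second we use
\[
\int_0^\infty\frac{2(\cosh ut-1)}{t(1+e^{\pi t})}\,\D t=\log\frac{\tan(u/2)}{u/2},\qquad|u|<\pi .
\]
To check this identity, expand $(1+e^{\pi t})^{-1}$ as a geometric series: both sides have derivative $1/\sin u-1/u$. Now $I(\xi)-I(-\xi)$ is the difference of these integrals at $u=\xi+\theta$ and $u=\xi-\theta$. The Gamma factors contribute $-(\xi+\theta)/(\xi-\theta)$ to $s(\xi)/s(-\xi)$. For small $\xi$ we get
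\[
\frac{s(\xi)}{s(-\xi)}=-\frac{\tan((\xi+\theta)/2)}{\tan((\xi-\theta)/2)}=-\frac{\sin\xi+\sin\theta}{\sin\xi-\sin\theta},
\]
and~\eqref{eq:sym} follows by analytic continuation.

\emph{The solution.} Let $\int_{(b)}$ denote the upward integral along $\Re\xi=b$. Set $H_\omega=e^{-e_\theta\cdot y}v$, with
\begin{gather*}
v=\frac1{2\pi i}\Big(\int_{(b_+)}-\int_{(b_-)}\Big)e^{\rho\cos(\xi-\vartheta)}s(\xi)\,\D\xi,\\
b_+=\vartheta+\frac\pi2+\delta,\qquad b_-=\min\Big(\theta,\vartheta-\frac\pi2\Big)-\delta .
\end{gather*}
Both lines lie in the strip, at distance at least $\delta$ from the poles, and $\pi/2+\delta\le|b_\pm-\vartheta|\le3\pi/2-\delta$. Hence $\Re\cos(\xi-\vartheta)\le-c\cosh\Im\xi$ on them. By Cauchy's theorem, the lines can be kept fixed when $(y,\omega)$ varies slightly. So $v$ is smooth, and it is real because $s$ is real on the real axis. Since $\rho\cos(\xi-\vartheta)=y_1\cos\xi+y_2\sin\xi$, we have $\Delta v=v$, which is the equation in~\eqref{eq:wedge}. By~\eqref{eq:sbound},
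\[
|\partial^i_\omega\partial_y^jv|\le C\int_0^\infty e^{(j-1/3)u}e^{-c\rho\cosh u}\,\D u\le C(1+\rho^{1/3-j})e^{-c\rho/2}.
\]
This proves~\eqref{eq:Hbound}. The bound in~\eqref{eq:Q} follows, as $e_\theta\cdot y\le0$ for $\vartheta=\alpha$.

For $\vartheta=0$ we have $b_-=-b_+$, and the integrand of $(\partial_{y_2}-\sin\theta)v$ is even by~\eqref{eq:sym}. The two integrals cancel, which is the Neumann condition. For $\vartheta$ near $\alpha$, put $b=\pi/2+\delta$ and move the lines to $\alpha\pm b$. The left one crosses the pole $\theta$, so that
\[
e^{e_\theta\cdot y}(H_\omega-1)=\frac1{2\pi i}\Big(\int_{(b)}-\int_{(-b)}\Big)e^{\rho\cos(\xi+\alpha-\vartheta)}s(\alpha+\xi)\,\D\xi .
\]
For $\vartheta=\alpha$ the integrand is even, and thus $H_\omega=1$. Testing~\eqref{eq:wedge} with $(H_\omega-1)_+e^{2e_\theta\cdot y}$, which~\eqref{eq:Hbound} allows, gives $H_\omega\le1$. Hence $Q_\omega\ge0$.

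\emph{The flux.} For $\vartheta=\alpha$ we have $e_\theta\cdot y=-\rho\sin\omega_\cD$. Differentiating the last display in $\vartheta$ and using Fubini's theorem, we find
\[
\int_0^\infty Q_\omega\,\D\rho=\frac1{2\pi i}\Big(\int_{(b)}-\int_{(-b)}\Big)\frac{\sin\xi\;s(\alpha+\xi)}{\sin\omega_\cD-\cos\xi}\,\D\xi .
\]
The poles between the lines are $\pm(\pi/2-\omega_\cD)$. Their residues add up to $2s(\pi+\theta)$, also when the two poles coincide. Appendix~\ref{app} shows that $2s(\pi+\theta)=\kappa(\omega)$.
\end{proof}

\subsection{A weighted Hardy inequality}

\begin{lem}\label{lem:hardy}
Let $b>0$. With constants depending also on $b$, every $g\in H^1(\Omega)$ satisfies
\[
\sum_{j=0,1}\Lambda^{2-j}\int_{\cC_2}g^2e^{-b\Lambda|\Phi|}\,\D\mu_j\le C\big(\cE(g)+e^{-c\Lambda}\|g\|^2\big).
\]
\end{lem}

\begin{proof}
Let $D$ be the path distance in $\overline\Omega$ to $\Sigma\cap G_3$. By~\eqref{eq:path}, $\{D\le\delta_0/2\}$ is a compact subset of $G_4$. Let $w\in H^1(\Omega)$ vanish outside it.

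We have $Y_{e_\cN}\cdot n\le0$ on $\partial\Omega\cap G_4$, and $\dv Y_{e_\cN}\ge c\Lambda$ by~\eqref{eq:div}. The divergence theorem for $w^2Y_{e_\cN}$ gives $c\Lambda\|w\|^2\le C\|w\|\,\cE(w)^{1/2}$. Next, $Y_{(1,1)}\cdot n\le-c$ on $\partial\Omega\cap G_4$. The divergence theorem for $w^2Y_{(1,1)}$ bounds $\int w^2\,\D\mu_1$ by $C\Lambda\|w\|^2+C\|w\|\,\cE(w)^{1/2}$. Together,
\begin{equation}\label{eq:hardy}
\Lambda^2\|w\|^2+\Lambda\int w^2\,\D\mu_1\le C\cE(w).
\end{equation}

Take $w=g\,(e^{-b'\Lambda D}-e^{-b'\Lambda\delta_0/2})_+$. Then
\[
|\nabla w|\le|\nabla g|+b'\Lambda\big(|w|+e^{-b'\Lambda\delta_0/2}|g|\big).
\]
For small $b'$, the term $b'\Lambda|w|$ is absorbed by the left side of~\eqref{eq:hardy}. On $\cC_2$ we have $D\le C|\Phi|\le\delta_0/4$ by Lemma~\ref{lem:collar}. Decreasing $b'$ if needed, we get $w^2\ge\frac14g^2e^{-b\Lambda|\Phi|}$ there.
\end{proof}

\subsection{Definition and properties of the quasimode}

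Let $\ell=|F||Y_{e_\cD}|/2\asymp\Lambda$. Our approximation of $J$ is the positive measure on $\Gamma_\cD$ defined by
\begin{equation}\label{eq:Pi}
\Pi(\zeta)=\int_{\Sigma\cap G_1}\int_0^{\Lambda^{-1/2}}\zeta\big(\Theta(p,te_\cD)\big)\,\ell(p)\,Q_{\omega(p)}\big(\ell(p)t\big)\,\D t\,\mu_2(\D p).
\end{equation}
By~\eqref{eq:Q}, $\Pi(1)=r\,(1+O(e^{-c\sqrt\Lambda}))$. The quasimode for $u_0$ is $1-h$, with $h$ given by the next result.

\begin{prop}\label{prop:qm}
Assume \textup{(H1)} and \textup{(H2)}. There are $c_0=c_0(K)>0$ and $h\in H^1(\Omega)$, equal to $1$ on $\Gamma_\cD$ and to $0$ outside $U_1$, with the following property. Let $\zeta$ be Lipschitz with $|\zeta|\le1$. Let $w,g\in H^1(\Omega)$ satisfy $w=\zeta$ on $\Gamma_\cD$ and $|w|\le g\le1$. Then
\[
|\cE(h,w)-\Pi(\zeta)|+\int|h|\,g\,\D\mu\le\frac C\Lambda\Big(r+\cE(g)+e^{-c_0\Lambda}\|g\|^2\Big).
\]
\end{prop}

\begin{proof}
\emph{Stretched coordinates.} On $\cC_2$, let $y\in\R^2$ be the coordinates of the vector $\frac12|F|Y_\Phi$ in the basis $(t_\cN,t_\perp)$. Then $y=\Lambda B\Phi$, where $B$ is a slow matrix with bounded inverse. In particular $\rho=|y|\asymp\Lambda|\Phi|$. The polar angle of $y$ lies in $[0,\alpha]$. It equals $0$ on $\Gamma_\cN$ and $\alpha$ on $\Gamma_\cD\setminus\Sigma$. Moreover $2e_\theta\cdot y=f\cdot\Phi$. The product rule gives
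\begin{equation}\label{eq:y}
\begin{gathered}
\nabla y_1=\tfrac12|F|\,t_\cN+O(\rho),\qquad\nabla y_2=\tfrac12|F|\,t_\perp+O(\rho),\\
Ly=\tfrac12|F|^2e_\theta+O(\Lambda(1+\rho)).
\end{gathered}
\end{equation}

\emph{Definition of $h$.} Fix a smooth nonincreasing $\eta$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. Let $\chi$ be the product of $\eta(\sqrt\Lambda|\Phi|/2)$ and of a fixed smooth cutoff in the variables $(A,L\Phi/\Lambda)$. We choose it so that $\chi=1$ on $\cC_1$ and $\chi$ is supported in $\cC_2$. The first factor varies only where $\Lambda|\Phi|\ge\sqrt\Lambda$. Hence
\begin{equation}\label{eq:chi}
|\nabla\chi|+\Lambda^{-1}|L\chi|\le C(1+\Lambda|\Phi|).
\end{equation}
We set $h=h_1+h_2$, where $h_1(z)=\chi(z)H_{\omega(z)}(y(z))$ and
\[
h_2=(1-\chi)\,\eta(\Lambda\phi)\,\eta(\Lambda\psi)\ \text{ in case (a)},\qquad
h_2=(1-\chi)\,\eta(\Lambda\phi)\ \text{ in case (b)}.
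\]
Then $h=1$ on $\Gamma_\cD$, and $h\in H^1(\Omega)$ by~\eqref{eq:Hbound}. The function $h_2$ and its derivatives vanish outside $\cB$, and $|h_2|+\Lambda|\nabla h_2|+|Lh_2|\le C\Lambda^2$. By Green's formula and (H2),
\begin{equation}\label{eq:h2}
|\cE(h_2,w)|+\int|h_2|\,\D\mu\le CS/\Lambda .
\end{equation}

\emph{The residual of $h_1$.} Apply the chain rule, using~\eqref{eq:y} and the slowness of $\omega$. The leading term of $L[H_\omega(y)]$ is $\frac14|F|^2(\Delta H_\omega+2e_\theta\cdot\nabla H_\omega)$, which vanishes. The remaining terms are bounded by
\[
C\Lambda\big(\rho|\partial_y^2H|+(1+\rho)|\partial_yH|+|\partial_\omega\partial_yH|+|\partial_\omega H|+|\partial^2_\omega H|\big).
\]
In the same way, $\partial_n[H_\omega(y)]$ is $\frac12|F|$ times the normal derivative of $H_\omega$ in the wedge, up to $O(\rho|\partial_yH|+|\partial_\omega H|)$. With~\eqref{eq:Hbound} and~\eqref{eq:chi}, we obtain
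\begin{align*}
|h_1|+\Lambda^{-1}|Lh_1|&\le C\rho^{-2/3}e^{-c\rho}e^{-f\cdot\Phi/2}&&\text{on }\cC_2,\\
|\partial_nh_1-q|&\le Ce^{-c\rho}e^{-f\cdot\Phi/2}&&\text{on }\cC_2\cap\partial\Omega,
\end{align*}
where $q=\frac12\chi|F|Q_\omega(\rho)e^{-f\cdot\Phi}$ on $\Gamma_\cD$ and $q=0$ on $\Gamma_\cN$.

Green's formula $\cE(h_1,w)=-\int wLh_1\,\D\mu+\int w\,\partial_nh_1\,\D\mu_1$ holds despite the singularity. Indeed $w$ is bounded, so a cutoff at distance $\epsilon$ from $\Sigma$ produces an extra term of order $\epsilon^{1/3}$. Set $M=\cE(g)+e^{-c_0\Lambda}\|g\|^2$, with $c_0$ given by Lemma~\ref{lem:hardy}. The Cauchy--Schwarz inequality, that lemma and~\eqref{eq:collar} yield
\begin{align*}
\int_{\cC_2}g\,\rho^{-2/3}e^{-c\rho}e^{-f\cdot\Phi/2}\,\D\mu&\le C\Lambda^{-2}\sqrt{MS},\\
\int_{\cC_2}g\,e^{-c\rho}e^{-f\cdot\Phi/2}\,\D\mu_1&\le C\Lambda^{-1}\sqrt{MS}.
\end{align*}
Therefore
\begin{equation}\label{eq:h1}
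\Big|\cE(h_1,w)-\int\zeta q\,\D\mu_1\Big|+\int|h_1|\,g\,\D\mu\le\frac C\Lambda(M+S).
\end{equation}

\emph{The main term.} Write $z=\Theta(p,te_\cD)$, so that $\rho=\ell(z)t$. By~\eqref{eq:jac} and~\eqref{eq:face}, the density of $q\mu_1$ with respect to $\D t\,\mu_2(\D p)$ is
\[
\chi(z)\,\ell(z)\,Q_{\omega(z)}(\ell(z)t)\,\big(1+O(t+\Lambda t^2)\big).
\]
Replace $z$ by $p$ and drop the last factor. By~\eqref{eq:Q}, \eqref{eq:chi} and the slowness of $\omega$ and $\ell/\Lambda$, the error is at most $C(\Lambda t)^{1/3}(1+\Lambda t)e^{-c\Lambda t}$. Its integral in $t$ is $O(1/\Lambda)$. The points $p\notin G_1$ lie in $\cB$ and contribute $O(S/\Lambda)$. The range $t>\Lambda^{-1/2}$ contributes $O(Se^{-c\sqrt\Lambda})$. Thus $|\int\zeta q\,\D\mu_1-\Pi(\zeta)|\le CS/\Lambda$. We conclude with~\eqref{eq:h2}, \eqref{eq:h1} and $S\asymp r$.
\end{proof}

\section{Mean exit time}\label{sec:MET}

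We first apply the quasimode to the functions $g_\zeta$ of Section~\ref{sec:qoi}.

\begin{lem}\label{lem:res}
Assume \textup{(H1)} and \textup{(H2)}, and let $e^{-c_0\Lambda}\le a\le1$. For every Lipschitz $\zeta$ with $|\zeta|\le1$,
\[
\Big|a\int g_\zeta\,\D\mu-\Pi(\zeta)\Big|\le\frac{Cr}\Lambda .
\]
Moreover $\cE(g_1)+a\|g_1\|^2=a\int g_1\,\D\mu\le2r$.
\end{lem}

\begin{proof}
Since $1-h$ vanishes on $\Gamma_\cD$, the equation of $g_\zeta$ gives
\[
a\int g_\zeta\,\D\mu=\cE(h,g_\zeta)+a\int hg_\zeta\,\D\mu .
\]
The same identity with $g_1$ in place of $h$ shows that $a\int g_1\,\D\mu=\cE(g_1)+a\|g_1\|^2$. The probabilistic representation gives $|g_\zeta|\le g_1\le1$. By Proposition~\ref{prop:qm},
\[
\Big|a\int g_\zeta\,\D\mu-\Pi(\zeta)\Big|\le\frac C\Lambda\Big(r+a\int g_1\,\D\mu\Big).
\]
The case $\zeta=1$ yields $a\int g_1\,\D\mu\le2r$, and the general case follows.
\end{proof}

This leads to the Eyring--Kramers law.

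\begin{thm}\label{thm:rate}
For every $K\ge1$ there are $C,c>0$, independent of the dimension, with the following property. Assume \textup{(H1)}, \textup{(H2)}, $\Lambda\ge C$ and $\gamma\ge e^{-c\Lambda}$. Then
\[
\frac1{\E_{\nu_0}(\tau)}=\lambda_0=(1+\epsilon)\int_{\Sigma\cap G_1}\kappa(\omega)\,\D\mu_2,\qquad|\epsilon|\le\frac C\Lambda,
\]
where $\kappa$ is given by~\eqref{eq:kappa} and $\omega$ by~\eqref{eq:angles}.
\end{thm}

\begin{proof}
Put $a_0=e^{-c_0\Lambda}$ and assume $\gamma\ge a_0^{1/4}$. Lemma~\ref{lem:res} with $a=a_0$, together with $g_1\le1$, shows that $r\le2a_0$.

From now on take $a=a_0^{1/2}$. Then $\cE(g_1)\le2r$ and $\int g_1\,\D\mu\le4a_0^{1/2}$. The Rayleigh quotient of $1-g_1$ gives $\lambda_0\le3r$. The Poincar\'e inequality reads
\[
\gamma\|u_0-1\|^2\le\cE(u_0)=\lambda_0(1+\|u_0-1\|^2),
\]
so that $\|u_0-1\|^2\le4r/\gamma$. Since $\|g_1\|^2\le2r/a$, formula~\eqref{eq:laplace} gives, for $|\zeta|\le1$,
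\[
\Big|\frac{a}{a+\lambda_0}J(\zeta)-a\int g_\zeta\,\D\mu\Big|\le a\|u_0-1\|\,\|g_1\|\le r\sqrt{8a/\gamma}\le3ra_0^{1/8}.
\]
As $\lambda_0/a\le6a_0^{1/2}$, Lemma~\ref{lem:res} now implies
\begin{equation}\label{eq:main}
|J(\zeta)-\Pi(\zeta)|\le Cr/\Lambda .
\end{equation}
It remains to take $\zeta=1$.
\end{proof}

If $\Omega$ and $V$ are convex, then $\gamma\ge\pi^2/\operatorname{diam}(\Omega)^2$ in every dimension~\cite{PW,FNT}. This gives the gap condition in the examples below.

\begin{cor}\label{cor:ball}
Let $V=0$, fix $\beta\in(0,\pi/2)$, and let $d\to\infty$. The unit ball with the absorbing cap $\{|z|=1,\ z_1\ge\cos\beta\}$ satisfies~\eqref{eq:ball}. The union of two unit balls whose centers are at distance $2\cos\beta$ has Neumann spectral gap
\[
\kappa\Big(\frac\pi2-\beta,\frac\pi2\Big)\,\frac{d^{3/2}}{\sqrt{2\pi}}\,(\sin\beta)^{d-2}\,\big(1+O(1/d)\big).
\]
\end{cor}

\begin{proof}
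Take $\phi=\cos\beta-z_1$, $\psi=(1-|z|^2)/2$ and $\Lambda=d$. The entries of $A$ are $1$, $z_1$ and $|z|^2$, and $L\Phi=(0,-d)$, so (H1) holds. We have $\adj(A)L\Phi=(dz_1,-d)$, and $\det A$ is close to $\sin^2\beta$ near $\Sigma$. Lemma~\ref{lem:crit} gives (H2) in both geometries.

The force $F$ is orthogonal to the $z_1$-axis and points away from it. Hence $\omega_\cN=\pi/2-\beta$, while $\omega_\cD=\pi/2+\beta$ in case (a) and $\omega_\cD=\pi/2$ in case (b). In both cases $S=(2\pi)^{-1/2}d^{3/2}(\sin\beta)^{d-2}(1+O(1/d))$. Case (a) and~\eqref{eq:flat} give~\eqref{eq:ball}. On the union of two balls, the odd eigenfunctions solve the mixed problem of case (b). The even ones solve the Neumann problem on a convex set of diameter at most $2$, so their nonzero eigenvalues are at least $\pi^2/4$.
\end{proof}

\begin{rema}
No symmetry is needed. For example, put $q=\sqrt d\,z$, keep $\phi$, and take
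\[
\psi=\frac12-\frac1d\sum_{i\in\mathbb Z/d\mathbb Z}\Big(\frac{q_i^2}2+\epsilon\,b(q_i,q_{i+1})\Big),\qquad b\in\mathcal C_c^\infty(\R^2).
\]
Then $\{\psi>0\}$ is the set of configurations of an interacting chain below a given energy. Averages of translates of compactly supported local functions form a class which is stable under $d^{-1}\Delta$, under $\nabla\Phi_i\cdot\nabla$, and under scalar products of gradients. So (H1) holds with $\Lambda=d$. For small $\epsilon$ independent of $d$, the quantities $\psi$, $A$, $L\Phi/d$ and $D^2\psi$ are uniformly close to those of the ball. The domain is thus convex, Lemma~\ref{lem:crit} applies, and so does Theorem~\ref{thm:rate}.
\end{rema}

In fixed dimension and at low temperature, the law takes the familiar form.

\begin{cor}
Fix a geometry \textup{(a)} or \textup{(b)} with $\Omega$ convex. Let $V=\Lambda V_0$, where $V_0$ is convex with a nondegenerate minimum $z_0\in\Omega$. Suppose that $V_0|_{\Gamma_\cD}$ is minimal at a single point $p\in\Sigma$, which is nondegenerate for $V_0|_\Sigma$. Suppose also that $-\nabla V_0(p)$ points away from the window, and let $\omega$ be the corresponding angles. As $\Lambda\to\infty$, with constants depending on these data,
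\[
\lambda_0=\frac{\Lambda\,\kappa(\omega)}{2\pi}\sqrt{\frac{\det\operatorname{Hess}V_0(z_0)}{\det\operatorname{Hess}(V_0|_\Sigma)(p)}}\;e^{-\Lambda(V_0(p)-V_0(z_0))}\big(1+O(1/\Lambda)\big).
\]
\end{cor}

\begin{proof}
For large $K$, (H1) holds and $G_1$ contains a fixed neighborhood of $p$ in $\overline\Omega$. Since $\nabla V_0(p)\cdot t_\cD>0$, we have $V_0\ge V_0(p)+c\Lambda^{-1/2}$ on $\cB$. Laplace's method on $\Sigma$ and on $\Omega$ then gives (H2) and the value of $r$.
\end{proof}

\section{Law of the first exit point}\label{sec:LFEP}

\begin{thm}\label{thm:point}
Under the assumptions of Theorem~\ref{thm:rate}, the law of $X_\tau$ under $\PP_{\nu_0}$ is within total variation distance $C/\Lambda$ of $\Pi/\Pi(1)$, where $\Pi$ is defined in~\eqref{eq:Pi}.
\end{thm}

\begin{proof}
Take the supremum in~\eqref{eq:main} over all Lipschitz $\zeta$ with $|\zeta|\le1$, and divide by $\lambda_0$.
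\end{proof}

The process thus selects a point of the rim with a law proportional to $\kappa(\omega)e^{-V}\mathcal H^{d-2}$. It exits at a distance $2\rho/|F|$ from this point, to leading order, where $\rho$ has density $Q_\omega/\kappa(\omega)$.

Theorem~\ref{thm:point} says little about windows which are much less likely than the others. We now treat them, in a setting which contains the windows $\partial\Omega\cap B(x^{(k)},\varepsilon_k)$ of~\cite{CLNV}. Derivatives are measured in operator norm.

\medskip\noindent
\textbf{(W1)} \emph{The domain $\Omega=\{\psi>0\}$ is bounded and connected, and $|\nabla\psi|\ge1$ on $\{\psi=0\}$. Within distance $1$ of $\Omega$, one has $|D^j\psi|\le K$ for $1\le j\le4$ and $|D^jV|\le Kd$ for $1\le j\le3$.}

\medskip\noindent
\textbf{(W2)} \emph{The set $\Gamma_\cD$ is the union of $N$ windows
\[
\Gamma_k=\big\{z\in\partial\Omega:\ \phi_k\big((z-x^{(k)})/\varepsilon_k\big)\le0\big\},\qquad x^{(k)}\in\partial\Omega .
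\]
The $\phi_k$ are smooth, with $\phi_k(0)=-1$, $\nabla\phi_k(0)=0$, $D^2\phi_k\ge2\,\mathrm{Id}$, and $|D^j\phi_k|\le K$ for $2\le j\le4$. The closed balls $\overline B(x^{(k)},2\varepsilon_k)$ are disjoint.}
\medskip

Round windows correspond to $\phi_k(x)=|x|^2-1$. Let $\Sigma_k$ be the rim of $\Gamma_k$, and let
\[
r_k=\int_{\Sigma_k}\kappa(\omega)\,\D\mu_2,
\]
with the angles defined by the force $-\mathbf H-\nabla^\perp V$. The proof below shows that this force points away from the window everywhere on $\Sigma_k$.

Let $T$ be the mixing time of the process without absorption, that is, the first time at which its law is within total variation distance $1/4$ of $\mu$ from every starting point. If $\Omega$ and $V$ are convex, then $T\le2\operatorname{diam}(\Omega)^2$. This follows from the bound $\|\nabla P_t\zeta\|_\infty\le(2t)^{-1/2}\|\zeta\|_\infty$ for the Neumann semigroup~\cite[Chapter 3]{Wang}.

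\begin{thm}\label{thm:windows}
There are $C,c>0$, depending only on $K$, with the following property. Assume \textup{(W1)}, \textup{(W2)}, $d\ge C$, $\max_k\varepsilon_k\le c$ and $N,T\le e^{d/100}$. Then, for every $k$,
\[
\lambda_0\,\PP_{\nu_0}(X_\tau\in\Gamma_k)=r_k\big(1+O(1/d)\big).
\]
In particular $\lambda_0=(1+O(1/d))\sum_kr_k$. If $z\in\overline\Omega$ lies outside the balls $B(x^{(k)},2\varepsilon_k)$, the laws of $(\tau,X_\tau)$ under $\PP_z$ and $\PP_{\nu_0}$ are within total variation distance $Ce^{-d/10}$.
\end{thm}

There is no lower bound on the $\varepsilon_k$, and no condition on their ratios.

\begin{proof}
\emph{Step 1: each window satisfies \textup{(H1)} and \textup{(H2)} at its own scale.} Fix $k$ and write $\varepsilon=\varepsilon_k$. Use the variable $x=(z-x^{(k)})/\varepsilon$, the functions $\phi=\phi_k$ and $\tilde\psi=\psi/\varepsilon$, and $\Lambda=d$. Then $U_1\subset B(0,\sqrt2)$, and (H1) holds with a constant $C$ in place of $K$. On $U_1$,
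\[
|\nabla\tilde\psi|\ge1-C\varepsilon,\qquad|L\tilde\psi|\le C\varepsilon d,\qquad L\phi\ge(2-C\varepsilon)d .
\]
For small $\varepsilon$ this gives
\[
e_\cN\cdot\adj(A)L\Phi=|\nabla\tilde\psi|^2L\phi-(\nabla\phi\cdot\nabla\tilde\psi)L\tilde\psi\ge d .
\]
Where $\phi\ge-1/2$, we have $x\cdot\nabla\phi\ge2|x|^2\ge2/K$. On the other hand, $|x\cdot\nabla\tilde\psi|\le\tilde\psi+C\varepsilon$ by Taylor's formula. The two gradients are therefore uniformly independent on $U_{1/d}\cap\{\phi\ge-1/2\}$. Since $e_\cD=-e_\cN$, Lemma~\ref{lem:crit} applies, and $\Sigma_k\subset G_1$.

Proposition~\ref{prop:qm} now provides a function $h_k$ and a measure $\Pi_k$. Under the dilation, $\cE$ and $\mu_2$ scale by the same factor $\varepsilon^{-2}$. In the original variables, the proposition thus holds with right side $Cd^{-1}(r_k+\cE(g)+\varepsilon^{-2}\|g\|^2)$. By Remark~\ref{rem:intrinsic}, $\Pi_k(1)=r_k(1+O(1/d))$.

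\emph{Step 2: $u_0$ is almost constant away from the windows.} On $\overline\Omega$, set
\[
R_k(z)=|z-x^{(k)}|^2(1+K\psi(z)),\qquad D_k=\{R_k<4\varepsilon_k^2\}\subset B(x^{(k)},2\varepsilon_k).
\]
We have $R_k\le\varepsilon_k^2$ on $\Gamma_k$, and $h_k$ vanishes outside $D_k$. There is $\varrho\ge c$ such that, on $\{R_k\le\varrho^2\}$,
\begin{equation}\label{eq:R}
d\le LR_k\le Cd,\qquad|\nabla R_k|^2\le5R_k,\qquad\partial_nR_k\le0\ \text{ on }\partial\Omega .
\end{equation}
The first two bounds follow by differentiation. The last one holds because $2\nabla\psi(z)\cdot(z-x^{(k)})\ge-K|z-x^{(k)}|^2$ on $\partial\Omega$, by Taylor's formula.

Let $\varepsilon^2\le\varrho^2/8$ and $m=d/10$. By~\eqref{eq:R}, $L(R_k^{-m})\le0$ on $\{0<R_k\le\varrho^2\}$. So $v=(\varepsilon^2/R_k)^m\eta(R_k/\varrho^2)$ satisfies $Lv\le Cd^24^{-m}$ and $\partial_nv\ge0$. Put $t=d\max(T,1)$ and $\delta=e^{-d/10}$. If $R_k(z)\ge4\varepsilon^2$, It\^o's formula gives
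\begin{equation}\label{eq:barrier}
\PP_z\Big(\min_{s\le t}R_k(X_s)\le\varepsilon^2\Big)\le4^{-m}(1+Cd^2t)\le\delta/N .
\end{equation}
Taking $\varepsilon=\varepsilon_k$, we get $\PP_z(\tau\le t)\le\delta$ for $z\notin D:=\bigcup_kD_k$.

From every starting point, the law of $X_t$ is within distance $2^{-d}$ of $\mu$. Apply~\eqref{eq:barrier} with $\varepsilon=2\varepsilon_k$, from the point at distance $1/K$ of $x^{(k)}$ on the inward normal. This gives $\mu(D_k)\le2\delta/N$. By the spectral theorem,
\[
e^{-\lambda_0t}\ge\PP_\mu(\tau>t)\ge1-3\delta,
\]
so $\lambda_0\le\lambda_0t\le C\delta$. The function $u_0$ is bounded, and $e^{-\lambda_0t}u_0(z)=\E_z[u_0(X_t);\,\tau>t]$. This identity first gives $e^{-\lambda_0t}\|u_0\|_\infty\le1+2^{-d}\|u_0\|_\infty$, and then
\begin{equation}\label{eq:level}
\|u_0\|_\infty\le2,\qquad|u_0-1|\le C\delta\ \text{ outside }D .
\end{equation}
Consequently the law of $X_t$ on $\{\tau>t\}$ is within $C\delta$ of $\mu$, both under $\PP_{\nu_0}$ and under $\PP_z$ for $z\notin D$. The last assertion of the theorem follows from the Markov property.

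\emph{Step 3: the flux through $\Gamma_k$.} For Lipschitz $\zeta$ with $0\le\zeta\le1$, let $\hat g_\zeta$ minimize $\cE$ among the functions of $H^1(\Omega)$ equal to $\zeta$ on $\Gamma_k$ and to $0$ outside $D_k$. Write $\hat g=\hat g_1$. By truncation and linearity, $0\le\hat g_\zeta\le\hat g\le1$. We claim that
\begin{equation}\label{eq:sign}
\cE(w,\hat g_\zeta)\le0\qquad\text{if $w\in H^1(\Omega)$, $w=0$ on $\Gamma_k$ and $w\ge0$ outside $D_k$.}
\end{equation}
Indeed $\cE(w_-,\hat g_\zeta)=0$, so we may assume $w\ge0$. Then $(\hat g_\zeta-sw)_+$ is admissible for $s>0$, whence $\cE(\hat g_\zeta)\le\cE(\hat g_\zeta-sw)$. Letting $s\to0$ proves the claim. Applied with $w=1-\hat g$, to $\zeta$ and to $1-\zeta$, it gives $0\le\cE(\hat g,\hat g_\zeta)\le\cE(\hat g)$.

Let $\zeta_0=(1-R_k/4\varepsilon_k^2)_+$. Green's formula and~\eqref{eq:R} yield
\begin{equation}\label{eq:mass}
\frac d{4\varepsilon_k^2}\int\hat g\,\D\mu\le\cE(\hat g,\zeta_0)=\cE(\hat g,\hat g_{\zeta_0})\le\cE(\hat g).
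\end{equation}
Since $\hat g-h_k$ vanishes on $\Gamma_k$ and outside $D_k$, we have $\cE(\hat g)=\cE(h_k,\hat g)$. Step 1 and~\eqref{eq:mass} then give $|\cE(\hat g)-r_k|\le C(r_k+\cE(\hat g))/d$. Thus
\[
\cE(\hat g)=r_k(1+O(1/d)).
\]

Next consider the two functions $\pm\big(u_0-(1\mp C\delta)(1-\hat g)\big)$. Multiply them by a nonnegative cutoff equal to $1$ on $D_k$ and to $0$ on the other $D_j$. By~\eqref{eq:level}, we can apply~\eqref{eq:sign} to the products, and we obtain $-\cE(u_0,\hat g)=(1+O(\delta))\cE(\hat g)$. Finally,~\eqref{eq:J} gives
\[
\lambda_0\PP_{\nu_0}(X_\tau\in\Gamma_k)=\lambda_0\int u_0\hat g\,\D\mu-\cE(u_0,\hat g).
\]
The first term on the right is $O(\delta r_k)$, by~\eqref{eq:level} and~\eqref{eq:mass}. The theorem is proved.
\end{proof}

We end by comparing this result with the small window formula.

\begin{cor}\label{cor:small}
Under the assumptions of Theorem~\ref{thm:windows}, with $V=0$,
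\begin{equation}\label{eq:rim}
\lambda_0\,\PP_{\nu_0}(X_\tau\in\Gamma_k)=\frac{\mathcal H^{d-2}(\Sigma_k)}{|\Omega|}\Big(1+O\Big(\varepsilon_k+\frac1d\Big)\Big).
\end{equation}
Let $\mathsf h_k$ be the average of the principal curvatures of $\partial\Omega$ at $x^{(k)}$. If $\Gamma_k$ is round and $d\varepsilon_k^2\le K$, this rate equals
\[
\frac{|\mathbb S^{d-2}|\,\varepsilon_k^{d-2}}{|\Omega|}\,\exp\Big(-\frac{d\,\varepsilon_k^2\,\mathsf h_k^2}8\Big)\big(1+O(d^{-1/2})\big).
\]
\end{cor}

\begin{proof}
In Step 1 above, $F\cdot\nabla\tilde\psi=L\tilde\psi=O(\varepsilon_kd)$ and $|F|\asymp d$. Hence $\omega_\cN-\omega_\cD=O(\varepsilon_k)$ and $\kappa=1+O(\varepsilon_k)$, which gives~\eqref{eq:rim}.

A round rim consists of the points $x^{(k)}+\varepsilon_k(u\cos\sigma(u)-n\sin\sigma(u))$, where $n$ is the normal at $x^{(k)}$ and $u$ runs over the unit tangent sphere. Let $\mathrm{II}$ be the second fundamental form at $x^{(k)}$. The implicit function theorem gives $\sigma(u)=\frac12\varepsilon_k\mathrm{II}(u,u)+O(\varepsilon_k^2)$ and $|\nabla\sigma|=O(\varepsilon_k)$. The area element is thus
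\[
\varepsilon_k^{d-2}(\cos\sigma)^{d-2}(1+O(\varepsilon_k^2))=\varepsilon_k^{d-2}e^{-d\varepsilon_k^2\mathrm{II}(u,u)^2/8}(1+O(d^{-1/2})).
\]
For uniformly distributed $u$, the variable $\mathrm{II}(u,u)$ has mean $\mathsf h_k$ and variance $O(1/d)$. The result follows.
\end{proof}

So in high dimension a small window acts through its perimeter alone. Round windows with the same radius cease to be equally likely when this radius reaches the order $d^{-1/2}$. The process then favors the windows where $|\mathsf h_k|$ is smallest.

\begin{rema}
The error $O(1/d)$ cannot be improved. Take the unit ball with one round window, fix $d$, and let $\varepsilon\to0$. By~\cite{FNO}, $\lambda_0|\Omega|$ is equivalent to half the Newtonian capacity of a flat $(d-1)$-dimensional disk of radius $\varepsilon$. The classical value of this capacity gives
\[
\frac{\lambda_0}{r_1}\longrightarrow\frac{\Gamma(\frac{d-1}2)^2}{\Gamma(\frac d2)\,\Gamma(\frac d2-1)}=1-\frac1{2d}+O(d^{-2}).
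\]
\end{rema}

\appendix

\section{Computation of the prefactor}\label{app}

We show that $2s(\pi+\theta)=\kappa(\omega)$, in the notation of Lemma~\ref{lem:wedge}. With $p=\pi/(2\alpha)$ and $q=\omega_\cD/\alpha$, the definition of $s$ gives
\begin{align*}
2s(\pi+\theta)&=\frac{\Gamma(p)\Gamma(q)}{\alpha\,\Gamma(p+q)}\,e^{I(\pi+\theta)-I(\theta)}\\
&=\frac2\pi\cdot\frac{\pi+2\omega_\cD}{2\omega_\cD}\cdot\frac{\Gamma(1+p)\Gamma(1+q)}{\Gamma(1+p+q)}\cdot e^{I(\pi+\theta)-I(\theta)}.
\end{align*}
Put $a=e^{-2\omega_\cN t}$, $b=e^{-2\omega_\cD t}$ and $x=e^{-\pi t}$, so that $\tanh(\pi t/2)=(1-x)/(1+x)$. For a function $\sigma$ of $t$, write $\langle\sigma\rangle=\int_0^\infty\sigma\tanh(\pi t/2)\,\D t/t$. The logarithms of the four factors are, in order,
\[
-\langle x\rangle,\qquad\langle(1+x)b\rangle,\qquad-\Big\langle(1+x)\frac{ab(1-b)}{1-ab}\Big\rangle,\qquad\Big\langle(x-a)\frac{1-b}{1-ab}\Big\rangle .
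\]
The first is the integral form of Wallis' product, and the second is Frullani's integral. The third follows from Malmst\'en's formula, in the form
\[
\log\frac{\Gamma(1+p+q)}{\Gamma(1+p)\Gamma(1+q)}=\int_0^\infty\frac{(1-e^{-pu})(1-e^{-qu})}{u(e^u-1)}\,\D u,
\]
with $u=2\alpha t$. The fourth follows from the definition of $I$ and from
\[
\cosh((\pi+\theta-\alpha)t)-\cosh((\theta-\alpha)t)=-2\sinh(\pi t/2)\sinh(\omega_\cD t).
\]
In the sum of the four terms, those containing $x$ cancel. What remains is
\[
\Big\langle\frac{b-a}{1-ab}\Big\rangle=\Big\langle\frac{\sinh((\omega_\cN-\omega_\cD)t)}{\sinh\alpha t}\Big\rangle=\log\kappa(\omega).
\]

For a window in the wall, $\alpha=\pi$ and $\omega_\cN-\omega_\cD=2\theta$. Then
\[
\frac{\D}{\D\theta}\log\kappa=\int_0^\infty\frac{\cosh2\theta t}{\cosh^2(\pi t/2)}\,\D t=\frac{4\theta}{\pi\sin2\theta},
\]
and $\kappa=1$ at $\theta=0$. Therefore
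\begin{equation}\label{eq:flat}
\kappa\Big(\frac\pi2+\theta,\frac\pi2-\theta\Big)=\exp\Big(\frac4\pi\int_0^\theta\frac{u\,\D u}{\sin2u}\Big).
\end{equation}

\end{document}
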